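\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\title[A change of unknown for the quasilinear gPAM equation]{A change of unknown for the quasilinear generalized parabolic Anderson model equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Bailleul, Debussche and Hofmanov\'a on the equation
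$$
\partial_t u-a(u)\Delta u=g(u)\xi,
$$
with $\xi$ a space white noise on the $2$-dimensional torus. Moving $u$ along the flow of $g/a$ for a time $\Delta^{-1}\xi$ removes both singular products at once. What is left is a parabolic equation whose products are all classical, and which is solved by one contraction in a weighted H\"older space.
\end{abstract}

\maketitle

\section{Introduction}

The generalised parabolic Anderson model was among the first equations solved by regularity structures \cite{Hairer} and by paracontrolled calculus \cite{GIP}. Its quasilinear version
\begin{equation}\label{EqMain}
\partial_t u-a(u)\Delta u=g(u)\xi,\qquad u(0)=u_0,
\end{equation}
has a second ill-defined product, in the term of highest order. Otto and Weber \cite{OW} were the first to handle such a product, with a parametric form of controlled rough paths. Equation \eqref{EqMain} was then solved by Furlan and Gubinelli \cite{FG} with nonlinear paraproducts, and by Bailleul, Debussche and Hofmanov\'a \cite{BDH} with first order paracontrolled calculus. Later works such as \cite{GH,BM,BHK,BE} enlarge these theories to reach rougher noises or nonlocal coefficients. For \eqref{EqMain} itself, the proof in \cite{BDH} is the simplest that we know of. We give a simpler proof of the main result of that work.

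Let $\xi$ be a space white noise with zero spatial mean on $\TT^2=(\RR/2\pi\mathbb{Z})^2$, and set $\xi^\ep:=e^{\ep\Delta}\xi$ for $0<\ep\leq1$.

\begin{thm}[{\cite[Theorem 1]{BDH}}]\label{ThmMain}
Let $a,g\in C^3_b$, with $a$ taking values in a compact subset of $(0,\infty)$. Let $\frac23<\alpha<1$ and $u_0\in C^\alpha$. There exist constants $c^\ep\to\infty$ and a random time $T>0$ such that the following holds almost surely.
\begin{enumerate}
\item[(a)] For every $\ep\in(0,1]$, the equation
\begin{equation}\label{EqReg}
\partial_t u^\ep-a(u^\ep)\Delta u^\ep=g(u^\ep)\xi^\ep-c^\ep\Big(\frac{g'g}{a}-\frac{a'g^2}{a^2}\Big)(u^\ep),\qquad u^\ep(0)=u_0,
\end{equation}
has a unique classical solution on $[0,T]$. As $\ep\downarrow0$, it converges in the parabolic H\"older space $\mcC^\alpha_T$ to a limit $u$.
\item[(b)] This limit is the unique paracontrolled solution of \eqref{EqMain} on $[0,T]$.
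\end{enumerate}
\end{thm}

The proof rests on one substitution. Let $\phi$ be the flow of the vector field $g/a$ on $\RR$, let $-\Delta X=\xi$, and write
$$
u(t,x)=\phi\big(X(x),v(t,x)\big).
$$
The noise $\xi$ drops out of the equation for $v$, and the whole counterterm of \eqref{EqReg} is absorbed in the Wick square of $\nabla X$. So $v$ can be found in an ordinary function space, which does not depend on the noise. There is no paracontrolled ansatz to propagate, no system for a derivative and a remainder, and no commutator between a paraproduct and a parabolic operator. Part (a) uses no paracontrolled calculus at all. Paraproducts are needed to state part (b), whose proof comes down to an identity at a fixed time.

Composing with a flow is the method of Doss \cite{Doss} and Sussmann \cite{Sussmann} for stochastic differential equations. Lions and Souganidis \cite{LS} and Buckdahn and Ma \cite{BuMa} used it for PDEs driven by a noise in time, where the noise is cancelled by $\partial_t$. Here it is cancelled by $\Delta$. The closest precedent is the substitution $u=e^Xv$ of Hairer and Labb\'e \cite{HL}, which is the case $a=1$, $g(u)=u$; they note that their construction, as it stands, does not cover the generalised model. From \cite{BDH} we borrow the time weight and the idea of perturbing around the initial value of the coefficient, but none of the lemmas. Our argument relies on the form $a(u)\Delta$ of the operator. It does not give the extension to $a^{ij}(u)\partial^2_{ij}$ that is mentioned in \cite{BDH} after the theorem.

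Theorem \ref{ThmMain} is proved in Section \ref{SectionSetting}. Three routine verifications are carried out in the Appendix.

\medskip

\noindent\textbf{Notations.} We fix any $\beta\in(\frac23,\alpha)$ and set $\theta:=\beta-\frac\alpha2\in(0,\frac12)$. All time horizons satisfy $T\leq1$, and implicit constants never depend on $T$.
\begin{itemize}
\item The Littlewood--Paley blocks are denoted by $\Delta_i$, $i\geq-1$. For non-integer $\gamma$, the H\"older space $C^\gamma$ on $\TT^2$ has the norm $\|h\|_\gamma:=\sup_i2^{i\gamma}\|\Delta_ih\|_\infty$. The space $\mcC^\alpha_T$ consists of the functions on $[0,T]\times\TT^2$ that are $\alpha$-H\"older for the distance $|t-s|^{1/2}+|x-y|$. A classical solution is continuous on $[0,T]\times\TT^2$ and of class $C^{1,2}$ for $t>0$.

\item We use the classical product and interpolation inequalities \cite[Chapter 2]{BCD}
\begin{align}
\|hF\|_\gamma&\lesssim\|h\|_\sigma\|F\|_\gamma\qquad(\gamma<0<\gamma+\sigma),\label{EqYoung}\\
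\|h\|_\beta&\lesssim\|h\|_\infty^{1-\beta/\alpha}\|h\|_\alpha^{\beta/\alpha}.\label{EqInterp}
\end{align}
The product \eqref{EqYoung} satisfies $h(kF)=(hk)F$ for $h,k\in C^\sigma$.

\item If $H:\RR^n\to\RR$ is of class $C^2$, the map $w\mapsto H(w)$ is Lipschitz on bounded subsets of $C^\alpha$ and of $\mcC^\alpha_T$. If $H$ is of class $C^1$, the same holds in $L^\infty$. Both facts follow from $H(w)-H(\tilde w)=(w-\tilde w)\cdot\int_0^1\nabla H(\tilde w+s(w-\tilde w))\,ds$.
\end{itemize}

\section{Transformed setting}\label{SectionSetting}

Set $f:=g/a\in C^3_b$, and observe that the counterterm in \eqref{EqReg} is
$$
\frac{g'g}{a}-\frac{a'g^2}{a^2}=af'f.
$$
Define $\phi:\RR^2\to\RR$ by
$$
\phi_z(z,v)=f\big(\phi(z,v)\big),\qquad\phi(0,v)=v,
$$
where subscripts denote partial derivatives. This flow is of class $C^3$, the inverse of $\phi(z,\cdot)$ is $\phi(-z,\cdot)$, and
$$
J:=\phi_v=\exp\int_0^zf'\big(\phi(s,v)\big)\,ds>0,\qquad\phi_{zz}=(f'f)(\phi),\qquad\phi_{zv}=f'(\phi)J.
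$$
If $X$ and $v$ are smooth functions on $\TT^2$ and $u=\phi(X,v)$, then
$$
\Delta u=f(u)\Delta X+(f'f)(u)|\nabla X|^2+2\phi_{zv}\nabla v\cdot\nabla X+\phi_{vv}|\nabla v|^2+J\Delta v.
$$
Multiplying by $a(u)$, we obtain for every constant $c$ the identity
\begin{equation}\label{EqKey}
a(u)\Delta u-g(u)\Delta X-c\,(af'f)(u)=J(X,v)\,\sG\big(v;X,|\nabla X|^2-c\big),
\end{equation}
where
$$
\sG(v;X,Z):=A(X,v)\Delta v+p(X,v)Z+q(X,v)\nabla v\cdot\nabla X+r(X,v)|\nabla v|^2
$$
and
$$
A:=a(\phi),\qquad p:=\frac{(af'f)(\phi)}{J},\qquad q:=2(af')(\phi),\qquad r:=\frac{a(\phi)\phi_{vv}}{J}.
$$
The functions $A,p,q,J$ are of class $C^2$, and $r$ is of class $C^1$. As $X$ does not depend on time, we also have $\partial_tu=J(X,v)\partial_tv$. We are thus led to the equation
\begin{equation}\label{EqV}
\partial_tv=\sG(v;X,Z),\qquad v(0)=\phi(-X,u_0).
\end{equation}
By \eqref{EqYoung}, all its products make sense when $v(t)\in C^{2\beta}$, $X\in C^\alpha$ and $Z\in C^{2\alpha-2}$. We first solve it for an arbitrary deterministic pair $(X,Z)$, in the following spaces.

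\begin{defn}
The Banach spaces $\sE_T$ and $\sF_T$ consist respectively of the functions $v\in\mcC^\alpha_T$ and of the continuous maps $F:(0,T]\to C^{-2/3}$ for which the norms
$$
\|v\|_{\sE_T}:=\|v\|_{\mcC^\alpha_T}+\sup_{0<t\leq T}t^\theta\|v(t)\|_{2\beta},\qquad\|F\|_{\sF_T}:=\sup_{0<t\leq T}t^\theta\|F(t)\|_{2\beta-2}
$$
are finite.
\end{defn}

Equations are understood in the sense of distributions on $(0,T)\times\TT^2$. Splitting the frequencies at $2^i=t^{-1/2}$ gives
\begin{equation}\label{EqWeights}
\|\nabla v(t)\|_\infty\lesssim t^{\frac{\alpha-1}2}\|v\|_{\sE_T},\qquad\|v(t)\|_{4/3}\lesssim t^{\frac\alpha2-\frac23}\|v\|_{\sE_T}.
\end{equation}
By interpolation, elements of $\mcC^\alpha_T$ are continuous from $[0,T]$ to $C^\beta$, and elements of $\sE_T$ are continuous from $(0,T]$ to $C^{4/3}$. Together with \eqref{EqYoung}, this gives the time continuity required in $\sF_T$ for all the products below, so we only estimate their norms. In particular, $\Delta$ is bounded from $\sE_T$ to $\sF_T$, and multiplication by an element of $\mcC^\alpha_T$ is bounded on $\sF_T$.

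\subsection{Fixed point setting}

The two chain rules used above remain true at our level of regularity. This is checked in the Appendix.

\begin{lem}\label{LemChain}
Write $u=\phi(X,v)$.
\begin{enumerate}
\item[(i)] If $X$ is smooth and $v\in C^{2\beta}$, then \eqref{EqKey} holds. Moreover $\|u\|_{2\beta}\lesssim1+\|v\|_{2\beta}$, with a constant that depends on $X$ and on a bound for $\|v\|_\alpha$.
\item[(ii)] If $X\in C^\alpha$, $v\in\mcC^\alpha_T$ and $F\in\sF_T$, then $\partial_tv=F$ if and only if $\partial_tu=J(X,v)F$.
\end{enumerate}
\end{lem}

Set
$$
\sR(v;X,Z):=\sG(v;X,Z)-A\big(X,v(0)\big)\Delta v.
$$
For the initial condition in \eqref{EqV} we have $A(X,v(0))=a(u_0)$, whatever $X$ is. So $v\in\sE_T$ solves \eqref{EqV} exactly when it is a fixed point of the map $\Phi:v\mapsto w$ given by
\begin{equation}\label{EqPhi}
\partial_tw-a(u_0)\Delta w=\sR(v;X,Z),\qquad w(0)=\phi(-X,u_0).
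\end{equation}

\subsection{Fixed point}

We need to know that $\sR$ is small for short times, and that the linear problem \eqref{EqPhi} is well-posed. Products of Banach spaces carry the maximum norm.

\begin{lem}\label{LemR}
Set $\kappa:=\min\big(\frac{\alpha-\beta}2,\beta-\frac23\big)>0$. The map $\sR:\sE_T\times C^\alpha\times C^{2\alpha-2}\to\sF_T$ vanishes at the origin. On the ball of radius $M$ it is Lipschitz, with constant $C_MT^\kappa$.
\end{lem}

\begin{proof}
For $h\in\mcC^\alpha_T$ and $v,w\in\sE_T$ we have the multilinear bounds
\begin{align*}
\|(h-h(0))\Delta v\|_{\sF_T}&\lesssim T^{\frac{\alpha-\beta}2}\,\|h\|_{\mcC^\alpha_T}\|v\|_{\sE_T},\\
\|hZ\|_{\sF_T}&\lesssim T^{\theta}\,\|h\|_{\mcC^\alpha_T}\|Z\|_{2\alpha-2},\\
\|h\nabla v\cdot\nabla X\|_{\sF_T}&\lesssim T^{\beta-\frac23}\,\|h\|_{\mcC^\alpha_T}\|v\|_{\sE_T}\|X\|_\alpha,\\
\|h\nabla v\cdot\nabla w\|_{\sF_T}&\lesssim T^{\beta+\frac\alpha2-1}\,\|h\|_\infty\|v\|_{\sE_T}\|w\|_{\sE_T}.
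\end{align*}
The first three come from \eqref{EqYoung}, with $(\sigma,\gamma)$ equal to $(\beta,2\beta-2)$, $(\alpha,2\alpha-2)$ and $(\frac13,\alpha-1)$ respectively. The power of $T$ is given by \eqref{EqInterp} in the first and by \eqref{EqWeights} in the third. For the fourth, bound the product in $L^\infty$ by \eqref{EqWeights}. All four exponents are at least $\kappa$. It remains to recall that $A(X,v)$, $p(X,v)$, $q(X,v)\in\mcC^\alpha_T$ and $r(X,v)\in L^\infty$ are bounded Lipschitz functions of $(X,v)$ on the ball.
\end{proof}

The linear estimate is obtained by the classical method of freezing the coefficient.

\begin{lem}\label{LemLinear}
For every $\Lambda\geq1$ there are $T_0,C_0>0$ with the following property. Let $b\geq1/\Lambda$, with $\|b\|_{\mcC^\alpha_T}\leq\Lambda$. If $T\leq T_0$, then for all $w_0\in C^\alpha$ and $F\in\sF_T$ the problem
$$
\partial_tw-b\Delta w=F,\qquad w(0)=w_0,
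$$
has a unique solution in $\sE_T$, and
\begin{equation}\label{EqSchauder}
\|w\|_{\sE_T}\leq C_0\big(\|w_0\|_\alpha+\|F\|_{\sF_T}\big).
\end{equation}
Uniqueness holds for every $T\leq1$.
\end{lem}

\begin{proof}
For constant $b$ this is the heat estimate, Lemma \ref{LemHeat}. In general, let $w\in\sE_T$ be a solution, let $0<\delta<1$, and assume $T\leq\delta^2$. Take a finite smooth partition of unity $(\chi_j)$, with $\chi_j$ compactly supported in an open ball $B(x_j,\delta)$. Set $b_j:=b(0,x_j)$, and let $h_j$ be the function $b-b_j$ truncated at the levels $\pm2\Lambda\delta^\alpha$. Then $h_j=b-b_j$ on $[0,T]\times B(x_j,\delta)$, so
$$
(\partial_t-b_j\Delta)(\chi_jw)=h_j\Delta(\chi_jw)+\chi_jF-b\,\big(2\nabla\chi_j\cdot\nabla w+w\Delta\chi_j\big).
$$
By \eqref{EqInterp} we have $\|h_j(t)\|_\beta\lesssim\delta^{\alpha-\beta}$. Apply the heat estimate, bounding the first term on the right by \eqref{EqYoung} and the last one in $L^\infty$ by \eqref{EqWeights}. This gives
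$$
\|\chi_jw\|_{\sE_T}\leq C\delta^{\alpha-\beta}\|\chi_jw\|_{\sE_T}+C_\delta\Big(\|w_0\|_\alpha+\|F\|_{\sF_T}+T^{\beta-\frac12}\|w\|_{\sE_T}\Big),
$$
where $C$ depends on $\Lambda$ but not on $\delta$. Fix $\delta$ so that $C\delta^{\alpha-\beta}\leq\frac12$, absorb the first term, and sum over $j$. For $T$ small the last term is absorbed too, which proves \eqref{EqSchauder}. Uniqueness follows, and extends to every $T\leq1$ by working on successive intervals of length at most $T_0$.

For existence, consider the operators
$$
L_sw:=\big(\partial_tw-(1-s+sb)\Delta w,\;w(0)\big),\qquad0\leq s\leq1,
$$
from the Banach space $\{w\in\sE_T:\partial_tw\in\sF_T\}$ to $\sF_T\times C^\alpha$. By \eqref{EqSchauder} and the equation, $\|w\|_{\sE_T}+\|\partial_tw\|_{\sF_T}\lesssim\|L_sw\|$ uniformly in $s$. Since $L_0$ is onto, so is $L_1$, by the method of continuity \cite[Theorem 5.2]{GT}.
\end{proof}

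\begin{thm}\label{ThmV}
For every $K\geq1$ there is $T(K)>0$ such that, for $(X,Z)$ in the closed ball of radius $K$ of $C^\alpha\times C^{2\alpha-2}$, equation \eqref{EqV} has a solution $v\in\sE_{T(K)}$ which is a Lipschitz function of $(X,Z)$. For every $T\leq1$ the equation has at most one solution in $\sE_T$.
\end{thm}

\begin{proof}
Take $T_0,C_0$ from Lemma \ref{LemLinear} for $b=a(u_0)$. Choose $M\geq K$ such that $C_0\|\phi(-X,u_0)\|_\alpha\leq M/2$ whenever $\|X\|_\alpha\leq K$. Then choose $T=T(K)\leq T_0$ such that $C_0C_MT^\kappa\leq\frac12$. By Lemmas \ref{LemR} and \ref{LemLinear}, the map $\Phi$ is a contraction of the closed ball of radius $M$ of $\sE_T$. The fixed points for two sets of data satisfy
$$
\|v-\tilde v\|_{\sE_T}\leq C_0\big\|\phi(-X,u_0)-\phi(-\tilde X,u_0)\big\|_\alpha+\tfrac12\Big(\|v-\tilde v\|_{\sE_T}+\|X-\tilde X\|_\alpha+\|Z-\tilde Z\|_{2\alpha-2}\Big),
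$$
which gives the Lipschitz dependence.

Now let $v,\tilde v\in\sE_T$ be any two solutions with the same data, and suppose that the largest interval $[0,s]$ on which they agree has $s<T$. Shift time by $s$, which does not increase their norms. Lemma \ref{LemR} and Lemma \ref{LemLinear}, with $b=A(X,v(s))$, give $\|v-\tilde v\|_{\sE_\tau}\lesssim\tau^\kappa\|v-\tilde v\|_{\sE_\tau}$ for the shifted functions and all small $\tau$. So the solutions agree beyond $s$, a contradiction.
\end{proof}

\subsection{Renormalisation}\label{SubsectionRenorm}

From now on, $X$ and $X^\ep$ are the zero mean solutions of $-\Delta X=\xi$ and $-\Delta X^\ep=\xi^\ep$. Set
$$
c^\ep:=\EE|\nabla X^\ep(x)|^2=\frac1{(2\pi)^2}\sum_{k\in\mathbb{Z}^2\setminus\{0\}}\frac{e^{-2\ep|k|^2}}{|k|^2},\qquad Z^\ep:=|\nabla X^\ep|^2-c^\ep.
$$
The constants $c^\ep$ diverge as $\ep\downarrow0$. The convergence of this Wick square is well known, see \cite{HL}. We include a proof because we need it almost surely along the continuous parameter $\ep$.

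\begin{lem}\label{LemNoise}
Almost surely, the family $(X^\ep,Z^\ep)_{0<\ep\leq1}$ is bounded in $C^\alpha\times C^{2\alpha-2}$, and converges there to a limit $(X,Z)$ as $\ep\downarrow0$.
\end{lem}

\begin{proof}
Fix $0<\delta<(1-\alpha)/5$. We use the inequality $\mu^2e^{-2\ep\mu}\lesssim\ep^{2\delta-2}\mu^{2\delta}$ for $\mu>0$. By Wick's formula, with sums over nonzero $k,l\in\mathbb{Z}^2$, the Fourier coefficients of $Y=\partial_\ep Z^\ep$ satisfy
\begin{align*}
\EE|\widehat Y(n)|^2&\lesssim\sum_{k+l=n}\frac{(|k|^2+|l|^2)^2e^{-2\ep(|k|^2+|l|^2)}}{|k|^2|l|^2}\\
&\lesssim\ep^{2\delta-2}\sum_{k+l=n}\big(|k||l|\big)^{4\delta-2}\lesssim\ep^{2\delta-2}(1+|n|)^{8\delta-2}.
\end{align*}
The same final bound holds for $Y=\partial_\ep\nabla X^\ep$, for which $\EE|\widehat Y(n)|^2\lesssim|n|^2e^{-2\ep|n|^2}$. Both fields are stationary, so $\EE|\Delta_iY(x)|^2\lesssim\ep^{2\delta-2}2^{8\delta i}$. Bernstein's inequality with $m=2/\delta$, and the equivalence of moments in a fixed Wiener chaos \cite[Theorem 5.10]{Janson}, give
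$$
\EE\|\Delta_iY\|_\infty\lesssim2^{\delta i}\big(\EE\|\Delta_iY\|_{L^m}^m\big)^{1/m}\lesssim\ep^{\delta-1}2^{5\delta i}.
$$
Hence $\EE\|Y\|_{\alpha-1}\lesssim\ep^{\delta-1}$, which is integrable on $(0,1]$. Almost surely, the paths $\ep\mapsto\nabla X^\ep$ and $\ep\mapsto Z^\ep$ therefore have finite length in $C^{\alpha-1}$, a space which embeds in $C^{2\alpha-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Let $K$ be the smallest positive integer that bounds the norms of all the pairs $(X^\ep,Z^\ep)$. It is a random variable, as these norms are continuous in $\ep$. Set $T:=T(K)$. Let $v^\ep$ and $v$ solve \eqref{EqV} with data $(X^\ep,Z^\ep)$ and $(X,Z)$. By Theorem \ref{ThmV}, $v^\ep\to v$ in $\sE_T$, so
$$
u^\ep:=\phi(X^\ep,v^\ep)\longrightarrow u:=\phi(X,v)\quad\text{in }\mcC^\alpha_T.
$$
By Lemma \ref{LemChain}, the function $u^\ep$ belongs to $\sE_T$ and solves \eqref{EqReg}. By Lemma \ref{LemClassical}, it is the unique classical solution.
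\end{proof}

\subsection{Paracontrolled equation}

It remains to identify $u$. Write $hF=\Pi_hF+\Pi_Fh+\Pi(h,F)$ for Bony's decomposition, where $\Pi_hF=\sum_iS_{i-1}h\,\Delta_iF$ and $S_{i-1}=\sum_{j<i-1}\Delta_j$. We use three standard facts from \cite[Section 2]{GIP}.
\begin{itemize}
\item The paraproduct $(h,F)\mapsto\Pi_hF$ is bounded from $L^\infty\times C^\gamma$ to $C^\gamma$, and from $C^\sigma\times C^\gamma$ to $C^{\sigma+\gamma}$ if $\sigma<0$. The resonant term $\Pi(h,F)$ is bounded from $C^\sigma\times C^\gamma$ to $C^{\sigma+\gamma}$ if $\sigma+\gamma>0$.
\item The corrector $\sC(h,F,G):=\Pi(\Pi_hF,G)-h\,\Pi(F,G)$ extends to a bounded trilinear map from $C^\beta\times C^\sigma\times C^\gamma$ to $C^{\beta+\sigma+\gamma}$ if $\sigma+\gamma<0<\beta+\sigma+\gamma$.
\item For $h,w\in C^\alpha$,
\begin{equation}\label{EqBlock}
\|\Delta_i\Pi_hw-h\Delta_iw\|_\infty\lesssim2^{-2\alpha i}\|h\|_\alpha\|w\|_\alpha.
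\end{equation}
\end{itemize}

We first recall what part (b) means. Leibniz's rule for $\Delta\Pi(X^\ep,X^\ep)$ gives
$$
\Xi^\ep:=\Pi(X^\ep,\xi^\ep)-c^\ep=Z^\ep-2\sum_{k=1}^2\Pi_{\partial_kX^\ep}\partial_kX^\ep-\tfrac12\Delta\Pi(X^\ep,X^\ep).
$$
By Lemma \ref{LemNoise}, $\Xi^\ep$ has a limit $\Xi$ in $C^{2\alpha-2}$. The pair $(\xi,\Xi)$ is the enhanced noise. Suppose that
\begin{equation}\label{EqForm}
y=\Pi_{y'}X+y^\flat,\qquad\eta=\Pi_{\eta'}\xi+\eta^\flat,
\end{equation}
with derivatives $y',\eta'\in C^\beta$ and remainders $y^\flat\in C^{2\beta}$, $\eta^\flat\in C^{2\beta-2}$. The paracontrolled product of $y$ and $\eta$ is
$$
y\diamond\eta:=\Pi_y\eta+\Pi_\eta y+\Pi(y^\flat,\eta)+\sC(y',X,\eta)+y'\big\{\Pi(X,\eta^\flat)+\sC(\eta',\xi,X)+\eta'\,\Xi\big\}.
$$
It has two properties. The first follows from the bounds above, and the second from the definition of $\sC$.
\begin{enumerate}
\item[(P1)] It is a continuous function of $(y',y^\flat,\eta',\eta^\flat,X,\Xi)$, with values in $C^{\alpha-2}$.
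\item[(P2)] When $(X,\Xi)$ is replaced by $(X^\ep,\Xi^\ep)$, it equals $y\eta-c^\ep y'\eta'$.
\end{enumerate}
These two properties determine the product, so the way in which its terms are grouped does not matter. They are all that we use.

The solution space involves the modified paraproduct $\overline\Pi_hX:=\sum_i(Q_iS_{i-1}h)\Delta_iX$ of \cite[Section 5]{GIP}. Here $Q_i$ is a mollification in time at scale $4^{-i}$, and $h$ is extended by its end values outside $[0,T]$. If $h\in\mcC^\alpha_T$, the functions $Q_ih$ are bounded in $\mcC^\alpha_T$ and $\|Q_ih-h\|_\infty\lesssim2^{-\alpha i}$. The $i$-th term of the sum has its spectrum in an annulus of size $2^i$, so
\begin{equation}\label{EqBar}
\overline\Pi_hX\in\mcC^\alpha_T,\qquad\sup_{t\leq T}\big\|(\overline\Pi_hX-\Pi_hX)(t)\big\|_{2\alpha}<\infty.
\end{equation}

\begin{defn}
A paracontrolled solution of \eqref{EqMain} on $[0,T]$ is a pair $(u,u')\in\mcC^\alpha_T\times\mcC^\beta_T$ such that $u^\sharp:=u-\overline\Pi_{u'}X$ belongs to $\sE_T$, and
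$$
u'=f(u),\qquad\partial_tu=a(u)\diamond\Delta u+g(u)\diamond\xi,\qquad u(0)=u_0.
$$
The factors $a(u)$, $\Delta u$, $g(u)$, $\xi$ are given the derivatives $a'(u)u'$, $-u'$, $g'(u)u'$, $1$.
\end{defn}

This is the notion of solution of \cite{BDH}. The condition on $u^\sharp$ defines their space $\sC_{\alpha,\beta}(X)$. One component of their fixed point equation reduces to $u'=g(u)/a(u)$, and the other is the evolution equation. That the four factors have the form \eqref{EqForm} is shown in the course of the next proof.

\begin{lem}\label{LemStatic}
Let $v\in C^\alpha$, and set $u:=\phi(X,v)$, $u':=f(u)$ and $u^\flat:=u-\Pi_{u'}X$.
\begin{enumerate}
\item[(i)] The possibly infinite quantities $1+\|u^\flat\|_{2\beta}$ and $1+\|v\|_{2\beta}$ are comparable, with constants that depend only on a bound for $\|X\|_\alpha+\|v\|_\alpha$.
\item[(ii)] If $v\in C^{2\beta}$, then $a(u)\diamond\Delta u+g(u)\diamond\xi=J(X,v)\,\sG(v;X,Z)$.
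\end{enumerate}
\end{lem}

\begin{proof}
We begin with Bony's paralinearisation formula. Let $H$ be of class $C^3$ on $\RR^2$, and set $w=(X,v)$. Taylor's formula gives
$$
H(w(y))-H(w(x))-\nabla H(w(x))\cdot\big(w(y)-w(x)\big)=O\big(|y-x|^{2\alpha}\big).
$$
Integrate in $y$ against the kernel of $\Delta_i$, which has zero mean for $i\geq0$. We get $\Delta_iH(w)=\nabla H(w)\cdot\Delta_iw+O(2^{-2\alpha i})$. By \eqref{EqBlock},
\begin{equation}\label{EqBony}
H(X,v)-\Pi_{H_z(X,v)}X=\Pi_{H_v(X,v)}v+\rho_H(X,v),
\end{equation}
where $\rho_H$ maps bounded subsets of $C^\alpha\times C^\alpha$ to bounded subsets of $C^{2\alpha}$.

(i) Take $H=\phi$. By \eqref{EqBony} and \eqref{EqBlock}, we have $\Delta_iu^\flat=J(X,v)\Delta_iv+O(2^{-2\alpha i})$. The function $J(X,v)$ is bounded above and below by positive constants, and the claim follows.

(ii) Keep $v$ fixed and replace $X$ by $X^\ep$. As $\ep\downarrow0$, the functions $H_z(X^\ep,v)$, $H_v(X^\ep,v)$ and $\rho_H(X^\ep,v)$ converge in $C^\alpha$ to their values at $X$. The last one is bounded in $C^{2\alpha}$, so it converges in $C^{2\beta}$. By \eqref{EqBony}, the function $H(X^\ep,v)$ has the form \eqref{EqForm} with respect to $X^\ep$, with derivative $H_z(X^\ep,v)$. Its derivative and remainder converge in $C^\beta\times C^{2\beta}$ to those of $H(X,v)$.

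We apply this to $H=\phi$, $a\circ\phi$ and $g\circ\phi$, for which $H_z(X,v)$ equals $u'$, $a'(u)u'$ and $g'(u)u'$. The remainders of the factors $\Delta u$ and $\xi$ are
$$
\Delta u+\Pi_{u'}\xi=\Delta u^\flat+2\sum_{k=1}^2\Pi_{\partial_ku'}\partial_kX+\Pi_{\Delta u'}X,\qquad\xi-\Pi_1\xi=(\Delta_{-1}+\Delta_0)\xi.
$$
They belong to $C^{2\beta-2}$, and are the limits there of the same expressions built from $X^\ep$. For the data $(X^\ep,\Xi^\ep,Z^\ep)$, property (P2) shows that the identity to be proved is exactly \eqref{EqKey}. We let $\ep\downarrow0$, using (P1) on the left and \eqref{EqYoung} on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(b)]
The relation $u=\phi(X,v)$ defines a bijection of $\mcC^\alpha_T$. Consider any such pair $u,v$, and set $u'=f(u)\in\mcC^\alpha_T$. By \eqref{EqBar} and Lemma \ref{LemStatic}(i), we have $u^\sharp\in\sE_T$ if and only if $v\in\sE_T$. In that case, Lemma \ref{LemStatic}(ii) shows that the paracontrolled equation reads
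$$
\partial_tu=J(X,v)\,\sG(v;X,Z).
$$
By Lemma \ref{LemChain}(ii), this is equivalent to $\partial_tv=\sG(v;X,Z)$. Hence $(u,u')$ is a paracontrolled solution if and only if $v$ is a solution of \eqref{EqV} in $\sE_T$. By Theorem \ref{ThmV} there is exactly one such $v$, and $\phi(X,v)$ is the limit found in part (a).
\end{proof}

\appendix

\section{Elementary complements}

We start with the two chain rules.

\begin{proof}[Proof of Lemma \ref{LemChain}]
(i) We have $\nabla u=f(u)\nabla X+J(X,v)\nabla v$. The bound on $\|u\|_{2\beta}$ follows, since $0<2\beta-1<\alpha$. Take smooth functions $v_n\to v$ in $C^{4/3}$. The same formula shows that $\phi(X,v_n)\to u$ in $C^{4/3}$. Identity \eqref{EqKey} holds for $v_n$, and both of its sides converge in $C^{-2/3}$ by \eqref{EqYoung}.

(ii) Both $F$ and $J(X,v)F$ are continuous from $(0,T]$ to $C^{-2/3}$. So each of the two equations holds in the sense of distributions if and only if it holds as a strong derivative in $C^{-2/3}$. Fix $t>0$ and write
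$$
u(s)-u(t)=m_s\,\big(v(s)-v(t)\big),\qquad m_s:=\int_0^1J\big(X,v(t)+\lambda(v(s)-v(t))\big)\,d\lambda.
$$
The functions $m_s^{\pm1}$ are bounded in $C^\alpha$ and converge uniformly to $J(X,v(t))^{\pm1}$ as $s\to t$. By \eqref{EqInterp} they converge in $C^\beta$. Divide by $s-t$ and use \eqref{EqYoung} with $(\sigma,\gamma)=(\beta,-\frac23)$. One difference quotient converges if and only if the other does, and the limits differ by the factor $J(X,v(t))$.
\end{proof}

Next comes the weighted estimate for the heat equation.

\begin{lem}\label{LemHeat}
For constant $b\in[1/\Lambda,\Lambda]$, the conclusions of Lemma \ref{LemLinear} hold with $T_0=1$.
\end{lem}

\begin{proof}
The only possible solution is given, block by block, by Duhamel's formula. Assume $\|w_0\|_\alpha+\|F\|_{\sF_T}\leq1$ and write $\lambda=4^i$. For $t\leq1$ one has $\|e^{tb\Delta}\Delta_ih\|_\infty\lesssim e^{-c\lambda t}\|\Delta_ih\|_\infty$ for some $c>0$, see \cite[Lemma 2.4]{BCD}. Since $\beta=\theta+\frac\alpha2$, we get
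$$
\|\Delta_iw(t)\|_\infty\lesssim\lambda^{-\frac\alpha2}e^{-c\lambda t}+\lambda^{1-\beta}\int_0^te^{-c\lambda(t-s)}s^{-\theta}\,ds\lesssim\lambda^{-\frac\alpha2}(1+\lambda t)^{-\theta}.
$$
This bounds both $\|w(t)\|_\alpha$ and $t^\theta\|w(t)\|_{2\beta}$. The equation then gives $\|\partial_t\Delta_iw(t)\|_\infty\lesssim\lambda^{1-\beta}t^{-\theta}$, so
$$
\|\Delta_iw(t+\tau)-\Delta_iw(t)\|_\infty\lesssim\min\big(\lambda^{-\frac\alpha2},\lambda^{1-\beta}\tau^{1-\theta}\big).
$$
Summing over $i$, with the sum split at $\lambda=1/\tau$, we find $\|w(t+\tau)-w(t)\|_\infty\lesssim\tau^{\alpha/2}$.
\end{proof}

Finally, we check that the functions $u^\ep$ of Section \ref{SubsectionRenorm} are the classical solutions of the regularised equations.

\begin{lem}\label{LemClassical}
Fix $\ep>0$. Every solution $u\in\sE_T$ of \eqref{EqReg} is classical, and \eqref{EqReg} has at most one classical solution.
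\end{lem}

\begin{proof}
Let $k\in\mcC^\alpha_T$ be the right-hand side of \eqref{EqReg}. The function $w=tu\in\sE_T$ solves
$$
\partial_tw-a(u)\Delta w=u+tk,\qquad w(0)=0.
$$
This linear problem is uniformly parabolic, and its coefficient and right-hand side belong to $\mcC^\alpha_T$. By the classical Schauder theorem \cite[Chapter IV, Theorem 5.1]{LSU}, it has a solution $\tilde w$ with $\tilde w,\partial_t\tilde w,\nabla\tilde w,\nabla^2\tilde w\in\mcC^\alpha_T$. Then $\tilde w\in\sE_T$, so $tu=\tilde w$ by Lemma \ref{LemLinear}, and $u$ is classical.

Let $B$ be a primitive of $1/a$, so that $B$ is increasing and bi-Lipschitz. A classical solution satisfies
$$
\partial_tB(u)=\Delta u+f(u)\xi^\ep-c^\ep(f'f)(u).
$$
Subtract the equations for two solutions $u_1,u_2$, multiply by $\operatorname{sgn}(u_1-u_2)$, and integrate. Since $\int\operatorname{sgn}(h)\Delta h\leq0$ for $h$ of class $C^2$, the function $D(t):=\|B(u_1(t))-B(u_2(t))\|_{L^1}$ satisfies $D(t)\leq D(s)+C_\ep\int_s^tD$ for $0<s<t$. Letting $s\downarrow0$ and using Gronwall's lemma, we get $D=0$.
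\end{proof}

\end{document}
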